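\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm, enumerate, hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\Aff}{\operatorname{Aff}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\proj}{\operatorname{proj}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\rest}{{\restriction}}
\newcommand{\pre}[2]{{}^{#1} #2}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{claim}{Claim}[theorem]
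\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Embeddability of simple AF algebras]{Embeddability of simple AF algebras \\ is invariantly universal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that embeddability between simple unital AF algebras is a complete analytic quasi-order. Hence bi-embeddability is a complete analytic equivalence relation both on AF algebras and on simple separable nuclear C*-algebras, which answers a question of Farah, Toms and T\"ornquist. In fact, every analytic quasi-order is classwise Borel isomorphic to embeddability on a Borel, isomorphism-closed class of simple AF subalgebras of the CAR algebra with a unique trace. We also prove a dichotomy. Given a UHF algebra $M$ of infinite type and a metrizable Choquet simplex $\Delta$, embeddability between $M$-stable simple unital AF algebras with trace simplex $\Delta$ is Borel if $M$ is the universal UHF algebra and $\Delta$ is finite dimensional, and it is complete in all other cases.
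\end{abstract}

\maketitle

\section{Introduction}

This paper determines how hard it is to decide whether one simple AF algebra embeds into another. Difficulty is measured by Borel reducibility between analytic quasi-orders and equivalence relations.

The corresponding problem for isomorphism is well understood. Elliott~\cite{ell} classified AF algebras by their ordered $K_0$-groups, and isomorphism of AF algebras has the same complexity as isomorphism of countable graphs~\cite{camgao}. Isomorphism of arbitrary separable C*-algebras is a complete orbit equivalence relation~\cite{efprtt,sab}. Embeddability behaves differently. Farah, Toms and T\"ornquist~\cite[Section 8]{ftt} reduced every $K_\sigma$ equivalence relation to bi-embeddability of unital AF algebras, so the latter is not reducible to any orbit equivalence relation. They asked whether bi-embeddability is a complete analytic equivalence relation on simple separable nuclear C*-algebras, and whether it is so on AF algebras; see~\cite[Section 9]{ftt}. As far as we know, their lower bound, which is a Borel relation, has remained the best one for AF algebras. Completeness for \emph{all} separable unital C*-algebras follows by Gelfand duality from the theorem of Louveau and Rosendal~\cite{louros} on continuous surjections between compacta, but the algebras so obtained are neither simple nor AF.

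Our main theorem answers both parts of the question, in a strong form.

\begin{theorem}\label{thm:intro}
Embeddability is strongly invariantly universal\,\footnote{See Definition~\ref{def:universal}.} on the simple unital AF algebras which have a unique trace and embed unitally into the CAR algebra. That is, every analytic quasi-order is classwise Borel isomorphic to embeddability on some Borel class of such algebras which is closed under isomorphism. The same holds for unital embeddability.
\end{theorem}

\begin{corollary}\label{cor:intro}
Bi-embeddability is a complete analytic equivalence relation on simple unital AF algebras, and therefore also on AF algebras and on simple separable nuclear C*-algebras.
\end{corollary}

Thus, although these algebras have countable complete invariants for isomorphism, classifying them up to bi-embeddability is as hard as classifying separable Banach spaces up to isomorphism (see~\cite{flr}). We obtain completeness also for unital embeddability of Kirchberg algebras (Corollary~\ref{cor:kirchberg}).

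One may hope to restore a simple criterion for embeddability by fixing the traces and requiring absorption of a UHF algebra. The next result says exactly when this works. We write $\cQ$ for the universal UHF algebra.

\begin{theorem}\label{thm:dichotomy}
Let $M$ be $\CC$ or a UHF algebra of infinite type, and let $\Delta$ be a nonempty metrizable Choquet simplex. Let $\cA(M,\Delta)$ be the class of $M$-stable simple unital AF algebras whose trace simplex is affinely homeomorphic to $\Delta$.
\begin{enumerate}[(1)]
\item If $M = \cQ$ and $\Delta$ is finite dimensional, then embeddability and unital embeddability are Borel on $\cA(M,\Delta)$.
\item In every other case, both relations are complete on $\cA(M,\Delta)$.
\end{enumerate}
\end{theorem}

The method comes from Motto Ros' proof~\cite[Sections 7--10]{mot} that embeddability between trees of weakly compact size is invariantly universal, which in turn develops the normal form of~\cite{louros} and the countable case treated in~\cite{frimot}. There, the tree of witnesses for a quasi-order $R$ is closed under composition, keeping count of the number of steps. A witness for $x \mathrel{R} y$ then maps the witnesses ending in $x$ to those ending in $y$. Labels force every embedding to respect levels and restrictions, so that the image of the trivial witness for $x \mathrel{R} x$ is a witness for $x \mathrel{R} y$. The labels also turn isomorphism into equality, which leads to invariant universality.

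We carry out this plan inside $K_0$. The obstacle is that an embedding of C*-algebras need not be injective on $K_0$. For example, the groups $\QQ \oplus H$ with $H$ countable and torsion-free, ordered by the first coordinate and with order unit $(1,0)$, all give bi-embeddable simple AF algebras. For this reason the theorem of Calderoni and Thomas~\cite{caltho} that embeddability of countable torsion-free abelian groups is complete does not transfer directly. We need labels which control every homomorphism that does not kill the order unit. Such a map sends a witness to a finite linear combination of witnesses, and we find a branch in the supports of these combinations.

Two further ideas are borrowed from abelian group theory. Labelling subgroups by algebraically independent $p$-adic numbers is a device of Corner~\cite{cor}. Groups whose homomorphisms are linear combinations of combinatorial maps were constructed by Prze\'zdziecki~\cite{prz}, and his construction underlies~\cite{caltho}.

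Sections~\ref{sec:basic}--\ref{sec:analytic} fix notation and recall what we need about AF algebras and analytic quasi-orders. Section~\ref{sec:labels} introduces the paths of witnesses and their labels. Completeness is proved in Section~\ref{sec:complete}, Theorem~\ref{thm:dichotomy} in Section~\ref{sec:traces}, and Theorem~\ref{thm:intro} in Section~\ref{sec:main}. Section~\ref{sec:questions} lists some questions.

\section{Notation and basic definitions}\label{sec:basic}

We write $\pre{n}{Z}$ and $\pre{\omega}{Z}$ for the sets of sequences from $Z$ of length $n$ and $\omega$, and $x \rest n$ for restriction. A \emph{tree} on $2 \times 2 \times \omega$ is a set $T$ of triples in $\bigcup_n (\pre{n}{2} \times \pre{n}{2} \times \pre{n}{\omega})$ which is closed under restriction. Its body $[T]$ consists of the triples $(x,y,\xi)$ of infinite sequences all of whose restrictions are in $T$, and $\proj[T] = \{ (x,y) \mid \exists \xi \, (x,y,\xi) \in [T] \}$. Every analytic subset of $\pre{\omega}{2} \times \pre{\omega}{2}$ has this form.

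For a prime $p$, we denote by $\ZZ_p$ and $\QQ_p$ the $p$-adic integers and numbers, and we put $\ZZ_{(p)} = \ZZ_p \cap \QQ$.

Let $G$ be a partially ordered abelian group with positive cone $G^+$. We write $g > 0$ for $g \in G^+ \setminus \{0\}$. An element $u > 0$ is an \emph{order unit} if every $g \in G$ is below some multiple of $u$, and $G$ is \emph{simple} if every $g>0$ is an order unit. A \emph{state} of $(G,u)$ is a positive homomorphism $G \to \RR$ sending $u$ to $1$. A \emph{dimension group} is a directed unperforated group with Riesz interpolation. For a Choquet simplex $\Delta$, we let $\Aff(\Delta)$ be the space of real continuous affine functions on $\Delta$, with the supremum norm.

All C*-algebras are separable, tensor products are spatial, traces are tracial states, and $\cK$ is the algebra of compact operators. We write $A \sqsubseteq B$ if there is an injective $*$-homomorphism from $A$ to $B$, and $A \sqsubseteq_1 B$ if there is a unital one. An algebra $A$ is \emph{$M$-stable} if $A \otimes M \cong A$. A UHF algebra $M$ is of \emph{infinite type} if it is $M$-stable. In that case $K_0(M)$ is a subring of $\QQ$, which equals $\QQ$ only for $M = \cQ$. The algebra $M_{p^\infty}$ corresponds to the ring $\ZZ[1/p]$, and $M_{2^\infty}$ is the CAR algebra.

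Our general references are~\cite{kechris}, \cite{goo} and~\cite{ror}.

\section{AF algebras and their codes}\label{sec:AF}

For a unital C*-algebra $A$, let $\bK(A) = (K_0(A), K_0(A)^+, [1_A])$.

\begin{fact}[\cite{ell,ehs}; see {\cite[Chapter 1]{ror}}]\label{fact:elliott}
The triples $\bK(A)$, for $A$ a unital AF algebra, are up to isomorphism exactly the countable dimension groups with an order unit. Let $A$ and $B$ be unital AF algebras.
\begin{enumerate}[(1)]
\item $A \cong B$ if and only if $\bK(A) \cong \bK(B)$.
\item Every positive homomorphism $h \colon K_0(A) \to K_0(B)$ with $h([1_A]) \leq [1_B]$ is induced by a $*$-homomorphism, which is unital if $h([1_A]) = [1_B]$.
\item Nonzero projections of $A \otimes \cK$ have nonzero class in $K_0(A)$.
\item $A$ is simple if and only if $K_0(A)$ is, and the trace simplex of $A$ is affinely homeomorphic to the state space of $\bK(A)$.
\end{enumerate}
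\end{fact}

By continuity of $K_0$, if $A$ is a unital AF algebra and $D$ is any unital C*-algebra, then $K_0(A \otimes D) \cong K_0(A) \otimes K_0(D)$, with $[1]$ corresponding to $[1_A] \otimes [1_D]$. Moreover, $A$ is $\cQ$-stable if and only if $K_0(A)$ is divisible.

\begin{fact}[\cite{ehs}; see {\cite[Chapter 14]{goo}}]\label{fact:strict}
Let $\Delta$ be a nonempty Choquet simplex and $G$ a torsion-free abelian group. Let $\rho \colon G \to \Aff(\Delta)$ be a homomorphism with dense range, and suppose $\rho(u) = 1$. Declare $g > 0$ if $\rho(g)$ is strictly positive on $\Delta$. With this \emph{strict ordering}, $G$ is a simple dimension group, and the state space of $(G,u)$ is affinely homeomorphic to $\Delta$.
\end{fact}

We use the standard Borel space $\Gamma$ of~\cite{ftt}, which is due to Kechris. Its points are the sequences $\gamma$ of bounded operators on $\ell^2$, and $\gamma$ codes the algebra $C^*(\gamma)$ that it generates. Classes of C*-algebras are identified with their sets of codes, and a \emph{Borel family} $(A_x)_{x \in X}$ is a Borel map from $X$ to $\Gamma$. Tensoring with a fixed algebra preserves Borel families. Countably infinite ordered groups with an order unit are coded in the usual space $\Mod$ of structures with domain $\omega$, on which the symmetric group $\Sym(\omega)$ acts.

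\begin{fact}\label{fact:borel}
\begin{enumerate}[(1)]
\item The class $\Gamma_{\mathrm{AF}}$ of unital AF algebras is Borel.
\item There is a Borel map $\Gamma_{\mathrm{AF}} \to \Mod$ which sends $\gamma$ to a copy of $\bK(C^*(\gamma))$.
\item There is a Borel map which sends a unital Bratteli diagram to a code for its inductive limit.
\end{enumerate}
\end{fact}

Part (2) is proved in~\cite[Section 3]{ftt2}. Part (3), and the fact that having a unit is a Borel condition, are in~\cite[Section 3]{ftt}. For the rest of (1), recall that $A$ is AF if and only if each finite subset of $A$ can be approximated from a finite dimensional subalgebra~\cite[Theorem 2.2]{bra}. Approximate matrix units are close to exact ones, so this can be expressed by quantifying only over rational $*$-polynomials in $\gamma$.

The proof of the Effros--Handelman--Shen theorem gives a Borel inverse to (2).

\begin{lemma}\label{lem:realize}
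Let $x \mapsto \bG_x \in \Mod$ be a Borel map whose values are simple dimension groups with an order unit. Then there is a Borel family $(A_x)$ of simple unital AF algebras with $\bK(A_x) \cong \bG_x$.
\end{lemma}

\begin{proof}
We use the factorization property from~\cite{ehs}: a positive homomorphism $h$ from $\ZZ^k$ to a dimension group $G$ can be written as $h' \circ j$, where $j \colon \ZZ^k \to \ZZ^l$ and $h' \colon \ZZ^l \to G$ are positive and $\ker j = \ker h$.

Let $\bG_x = (G,G^+,u)$, and list $G^+$ as $g_0,g_1,\dotsc$ in the order of $\omega$. Start with $k_0 = 1$ and the map $h_0 \colon \ZZ \to G$ sending $1$ to $u$. Given $h_n \colon \ZZ^{k_n} \to G$, extend it to $\ZZ^{k_n+1}$ by sending the new generator to $g_n$. Take the first factorization $h_{n+1} \circ j$ of this extension, in a fixed enumeration of the countably many candidates. Use $j \rest \ZZ^{k_n}$ as the connecting map $\ZZ^{k_n} \to \ZZ^{k_{n+1}}$. These choices are Borel in $x$, and the $h_n$ identify the inductive limit with the ordered group $G$.

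Let $u_n \in \ZZ^{k_n}$ be the image of $1 \in \ZZ^{k_0}$. Discarding the coordinates at which $u_n$ vanishes gives a unital Bratteli diagram with dimension vectors $u_n$. Its $K_0$-group is the order ideal generated by $u$, which is $G$. Now apply Fact~\ref{fact:borel}(3).
\end{proof}

\section{Analytic quasi-orders}\label{sec:analytic}

An \emph{analytic quasi-order} on a standard Borel space $X$ is a reflexive transitive relation which is analytic in $X \times X$. The relations $\sqsubseteq$ and $\sqsubseteq_1$ are examples, on $\Gamma$ and on the codes of unital algebras respectively. A \emph{Borel reduction} of $R$ to $S$ is a Borel map $f$ such that $x \mathrel{R} y \iff f(x) \mathrel{S} f(y)$ for all $x,y$.

\begin{definition}\label{def:complete}
Let $S$ be $\sqsubseteq$ or $\sqsubseteq_1$, and let $\cA \subseteq \Gamma$. We call $S$ \emph{complete on $\cA$} if every analytic quasi-order has a Borel reduction to $S$ with values in $\cA$. We call $S$ \emph{Borel on $\cA$} if it agrees on $\cA \times \cA$ with a Borel subset of $\Gamma \times \Gamma$.
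\end{definition}

The two properties exclude each other, since there are non-Borel analytic quasi-orders. If $S$ is complete on $\cA$, then every analytic equivalence relation reduces to $S \cap S^{-1}$ on $\cA$; that is, $S \cap S^{-1}$ is a complete analytic equivalence relation there.

The following notions come from~\cite{frimot,cammarmot,mot}. Two analytic quasi-orders are \emph{classwise Borel isomorphic} if there are Borel reductions in both directions which induce mutually inverse maps between the quotient partial orders.

\begin{definition}\label{def:universal}
The relation $S$ is \emph{strongly invariantly universal on $\cA$} if for every analytic quasi-order $R$ there is a Borel class $\cC \subseteq \cA$, closed under isomorphism, such that $R$ is classwise Borel isomorphic to $S \rest \cC$.
\end{definition}

Every standard Borel space $X$ can be viewed as a Borel subset of $\pre{\omega}{2}$, and an analytic quasi-order on $X$ extends to one on $\pre{\omega}{2}$ by adding the diagonal. It is therefore enough to construct our families over $\pre{\omega}{2}$ and then restrict them to $X$. \emph{From now on we fix an analytic quasi-order $R = \proj[T]$ on $\pre{\omega}{2}$.}

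\section{Paths and labels}\label{sec:labels}

We first close $T$ under composition, as in~\cite[Section 7]{mot}. We do this freely, remembering the intermediate points.

\begin{definition}
A \emph{path of level $n$ and length $k$} is a sequence
\[
q = (v_0, s_1, v_1, \dotsc, s_k, v_k)
\]
such that $v_0, \dotsc, v_k \in \pre{n}{2}$, $s_1, \dotsc, s_k \in \pre{n}{\omega}$, and $(v_{j-1}, v_j, s_j) \in T$ for $1 \leq j \leq k$. It \emph{starts} at $v_0$ and \emph{ends} at $v_k$. The path of length $0$ at $v$ is denoted by $[v]$.
\end{definition}

If $r$ ends where $q$ starts, then $rq$ denotes their concatenation. If $q$ has level $n+1$, then $q^-$ is the path of level $n$ obtained by restricting all its entries. This operation preserves length and concatenation. Let $P$ be the countably infinite set of all paths. For $x \in \pre{\omega}{2}$, let $P^x_n$ be the set of paths of level $n$ which end at $x \rest n$, and let $P^x = \bigcup_n P^x_n$. The set $P^x_0$ does not depend on $x$, and we call it $P_0$.

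Let $V$ be the $\QQ$-vector space with basis $\{u\} \cup P$, where $u$ is a new element. Let $V^x$ be the span of $\{u\} \cup P^x$. We extend $q \mapsto q^-$ linearly and concatenation bilinearly, with undefined concatenations set to $0$.

\begin{lemma}\label{lem:branch}
For each $n$, let $c_n$ be a linear combination of paths from $x \rest n$ to $y \rest n$. Suppose that $c_{n+1}^- = c_n$ for all $n$ and that $c_0 \neq 0$. Then $x \mathrel{R} y$.
\end{lemma}

\begin{proof}
The coefficient of a path $q$ in $c_n$ is the sum of the coefficients in $c_{n+1}$ of the paths $q'$ with $(q')^- = q$. So we can recursively choose $q_n$ in the support of $c_n$ with $q_{n+1}^- = q_n$. All the $q_n$ have the same length $k$. Taking unions entry by entry gives $z_0 = x, z_1, \dotsc, z_k = y$ and $\xi_1, \dotsc, \xi_k$ with $(z_{j-1},z_j,\xi_j) \in [T]$ for $1 \le j \le k$. Since $R$ is reflexive and transitive, $x \mathrel{R} y$.
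\end{proof}

Our labels are subspaces of $V^x$. They are indexed by the countable disjoint union $I = \{ \mathsf{a}, \mathsf{b} \} \cup \omega \cup P$, which does not depend on $x$.

\begin{definition}\label{def:labels}
For $i \in I$, the \emph{label} $U^x_i$ is the $\QQ$-span of the following set $S^x_i$:
\begin{itemize}
\item $S^x_{\mathsf{a}} = \{ u \}$ and $S^x_{\mathsf{b}} = \{ u - q \mid q \in P_0 \}$;
\item $S^x_n = P^x_n$, for $n \in \omega$;
\item $S^x_r = \{ q - r q^- \mid q \in P^x_{n+1} \text{ and } q^- \text{ starts where } r \text{ ends} \}$, for $r \in P$ of level $n$.
\end{itemize}
A \emph{morphism from $x$ to $y$} is a linear map $f \colon V^x \to V^y$ such that $f(U^x_i) \subseteq U^y_i$ for all $i \in I$.
\end{definition}

Each $S^x_i$ is a linearly independent set of vectors with integer coordinates, and each basis vector of $V^x$ belongs to some $S^x_i$.

\begin{lemma}\label{lem:witness}
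Suppose $x \mathrel{R} y$. Then there is an injection $\varphi \colon P^x \to P^y$ such that:
\begin{enumerate}[(1)]
\item each $q \in P^x$ is a proper initial segment of $\varphi(q)$;
\item the linear extension of $\varphi$ which fixes $u$ maps $S^x_i$ into $S^y_i$ for every $i \in I$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\xi$ with $(x,y,\xi) \in [T]$, and let $a_n$ be the path $(x \rest n, \xi \rest n, y \rest n)$ of length $1$. For $q \in P^x_n$ put $\varphi(q) = q a_n$. Only the labels indexed by paths need a comment. Since $a_{n+1}^- = a_n$, the vector $q - rq^- \in S^x_r$ is sent to $q a_{n+1} - r (q a_{n+1})^-$, which is in $S^y_r$.
\end{proof}

\begin{lemma}\label{lem:morphism}
Let $f$ be a morphism from $x$ to $y$.
\begin{enumerate}[(1)]
\item If $f(u) \neq 0$, then $x \mathrel{R} y$.
\item If $f$ is bijective and $f^{-1}$ is a morphism from $y$ to $x$, then $x = y$ and $f$ is a scalar multiple of the identity.
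\end{enumerate}
\end{lemma}

\begin{proof}
By the label $\mathsf{a}$, we have $f(u) = \lambda u$ for some $\lambda \in \QQ$. Put $c_n = f([x \rest n])$, so that $c_n \in U^y_n$.

\begin{claim}\label{claim:form}
Each $c_n$ is a linear combination of paths from $x \rest n$ to $y \rest n$, and $c_{n+1}^- = c_n$. Moreover, $f(r) = r c_n$ for all $r \in P^x_n$, and the coefficients of $c_0$ add up to $\lambda$.
\end{claim}

\begin{proof}[Proof of the Claim]
Let $r \in P^x_n$. The vector $[x \rest (n+1)] - r$ belongs to $S^x_r$, so $c_{n+1} - f(r) \in U^y_r$. This means that
\[
c_{n+1} - f(r) = c - r c^-,
\]
where $c$ is a combination of paths $q \in P^y_{n+1}$ such that $q^-$ starts at $x \rest n$. Since $c_{n+1} \in U^y_{n+1}$ and $f(r) \in U^y_n$, comparing levels gives $c = c_{n+1}$ and $f(r) = r c_{n+1}^-$. In particular, $c_{n+1}^-$ is a combination of paths from $x \rest n$ to $y \rest n$. Taking $r = [x \rest n]$ gives $c_n = c_{n+1}^-$. Finally, $\lambda u - c_0 = f(u - [\emptyset])$ lies in $U^y_{\mathsf{b}}$, and the coordinates of every vector of $U^y_{\mathsf{b}}$ add up to $0$.
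\end{proof}

If $\lambda \neq 0$, then $c_0 \neq 0$, and (1) follows from Lemma~\ref{lem:branch}.

For (2), let $d_n = f^{-1}([y \rest n])$. By Claim~\ref{claim:form} applied to $f^{-1}$,
\[
c_n d_n = f^{-1}(c_n) = [x \rest n].
\]
Let $k$ and $l$ be the largest lengths of paths in the supports of $c_n$ and $d_n$. Every path in the first support can be concatenated with every path in the second. A path of length $k+l$ factors in only one way into paths of lengths $k$ and $l$, so the terms of length $k+l$ in $c_n d_n$ do not cancel. Hence $k = l = 0$. It follows that $x \rest n = y \rest n$ and that $c_n$ is a multiple of $[x \rest n]$. By the Claim, $c_n = \lambda [x \rest n]$ for all $n$, and so $f = \lambda \cdot \mathrm{id}$.
\end{proof}

We now attach a scalar to each label. Let $\FF$ be $\QQ_p$ or $\RR$, and let $(\theta_i)_{i \in I}$ be elements of $\FF$ which are algebraically independent over $\QQ$. Let $V_\FF \supseteq V$ be the $\FF$-vector space with basis $\{u\} \cup P$. Inside it, consider the countable $\QQ$-subspaces
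\[
E = V + \sum_{i \in I} \theta_i V \qquad \text{and} \qquad E^x = V + \sum_{i \in I} \theta_i U^x_i .
\]
The monomials $m$ in the $\theta_i$ are linearly independent over $\QQ$. So a finite sum $\sum_m m w_m$ with $w_m \in V$ determines the vectors $w_m$. In particular, the two sums above are direct.

\begin{lemma}\label{lem:scalars}
Let $f \colon V^x \to V_\FF$ be $\QQ$-linear. Suppose that $f(v) \in E^y$ and $\theta_j f(v) \in E^y$ whenever $j \in I$ and $v \in S^x_j$. Then $f$ is a morphism from $x$ to $y$.
\end{lemma}

\begin{proof}
Let $v \in S^x_j$, and write $f(v) = w + \sum_i \theta_i w_i$ with $w, w_i \in V$. Then
\[
\theta_j f(v) = \theta_j w + \sum_i \theta_j \theta_i w_i .
\]
This vector is in $E^y$. Hence it has no terms of degree two, and the coefficient of $\theta_j$ lies in $U^y_j$. So all the $w_i$ vanish and $f(v) = w \in U^y_j$. Since the labels span $V^x$, the range of $f$ is contained in $V^y$.
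\end{proof}

\section{Completeness of the embeddability relation}\label{sec:complete}

Fix a prime $p$ and let $\FF = \QQ_p$. Choose the $\theta_i$ among the units of $\ZZ_p$, which is possible because there are uncountably many units. Let $L \subseteq V_\FF$ be the $\ZZ_p$-span of $\{u\} \cup P$. Define $\tau \colon E \to \QQ$ by letting $\tau(w + \sum_i \theta_i w_i)$ be the coefficient of $u$ in $w$.

\begin{definition}\label{def:G}
Let $W^x \subseteq E^x$ be the $\ZZ[1/p]$-span of $\{u\} \cup P^x \cup \bigcup_{i \in I} \theta_i S^x_i$. Put
\[
G_x = W^x \cap L, \qquad G_x^+ = \{ 0 \} \cup \{ g \in G_x \mid \tau(g) > 0 \}, \qquad \bG_x = (G_x, G_x^+, u).
\]
\end{definition}

Note that $G_x$ contains $v$ and $\theta_i v$ for every $i \in I$ and $v \in S^x_i$.

\begin{lemma}\label{lem:A}
There is a Borel family $(A_x)_{x \in \pre{\omega}{2}}$ of simple unital AF algebras such that $\bK(A_x) \cong \bG_x$. Each $A_x$ has a unique trace and embeds unitally into $M_{p^\infty}$.
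\end{lemma}

\begin{proof}
Clearly $\tau(u) = 1$ and $\tau(G_x) \subseteq \ZZ[1/p]$. Given $k \geq 1$, choose an integer $m$ with $m \equiv \theta_{\mathsf{a}} \pmod{p^k}$. Then $m$ is prime to $p$, and $p^{-k}(m - \theta_{\mathsf{a}}) u$ is an element of $G_x$ with $\tau$-value $m/p^k$. Thus $\tau(G_x) = \ZZ[1/p]$, which is dense in $\RR$. By Fact~\ref{fact:strict} with $\Delta$ a point, $G_x$ is a simple dimension group with a unique state.

All the $G_x$ are infinite subgroups of the fixed countable group $E$, and their order is inherited from $E$. For each $g \in E$, the set $\{ x \mid g \in G_x \}$ is open. Enumerating $G_x$ along a fixed enumeration of $E$ therefore turns $x \mapsto \bG_x$ into a Borel map into $\Mod$, and Lemma~\ref{lem:realize} gives the family. By Fact~\ref{fact:elliott}(2), $\tau$ is induced by a unital $*$-homomorphism $A_x \to M_{p^\infty}$. It is injective because $A_x$ is simple.
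\end{proof}

\begin{lemma}\label{lem:padic}
Let $h \colon G_x \to L \cap E^y$ be any group homomorphism. Let $f$ be the $\QQ_p$-linear map which agrees with $h$ on $\{u\} \cup P^x$. Then $f$ extends $h$, and $f \rest V^x$ is a morphism from $x$ to $y$. In particular, if $h(u) \neq 0$ then $x \mathrel{R} y$.
\end{lemma}

\begin{proof}
Let $g \in G_x$, and write it as a finite sum $\sum_b g_b b$ with $b \in \{u\} \cup P^x$ and $g_b \in \ZZ_p$. Given $k$, choose integers $m_b \equiv g_b \pmod{p^k}$. The vector $g' = p^{-k}(g - \sum_b m_b b)$ belongs to both $W^x$ and $L$, hence to $G_x$. Therefore
\[
h(g) - f(g) = p^k h(g') + \sum_b (m_b - g_b) h(b) \in p^k L .
\]
As $k$ is arbitrary, $h(g) = f(g)$.

If $v \in S^x_j$, then $f(v) = h(v)$ and $\theta_j f(v) = h(\theta_j v)$ both lie in $E^y$. Now apply Lemmas~\ref{lem:scalars} and~\ref{lem:morphism}(1).
\end{proof}

\begin{theorem}\label{thm:complete}
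For all $x,y \in \pre{\omega}{2}$, the following are equivalent:
\begin{enumerate}[i)]
\item $x \mathrel{R} y$;
\item there is a unital embedding of $A_x$ into $A_y$ which is injective on $K_0$;
\item there is a nonzero $*$-homomorphism from $A_x$ to $A_y \otimes \cK$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume i), and let $\varphi$ be as in Lemma~\ref{lem:witness}. Its $\QQ_p$-linear extension fixing $u$ is injective. This extension maps $W^x$ into $W^y$, keeps coordinates in $\ZZ_p$, and preserves $\tau$. So it restricts to an injective positive homomorphism $G_x \to G_y$ fixing $u$. By Fact~\ref{fact:elliott}(2) and the simplicity of $A_x$, we get ii).

Clearly ii) implies iii). A $*$-homomorphism as in iii) sends the unit to a nonzero projection. By Fact~\ref{fact:elliott}(3), it induces a homomorphism $h \colon G_x \to G_y$ with $h(u) \neq 0$. Then i) follows from Lemma~\ref{lem:padic}.
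\end{proof}

Both $A_x \sqsubseteq A_y$ and $A_x \sqsubseteq_1 A_y$ follow from ii) and imply iii). Since $R$ was arbitrary, $\sqsubseteq$ and $\sqsubseteq_1$ are complete on simple unital AF algebras. AF algebras are nuclear, so this proves Corollary~\ref{cor:intro}.

The reduction survives tensoring with many algebras.

\begin{proposition}\label{prop:tensor}
Let $B$ be a unital C*-algebra, and let $x,y \in \pre{\omega}{2}$.
\begin{enumerate}[(1)]
\item Suppose that there is a homomorphism $\chi \colon K_0(B) \to \ZZ_{(p)}$ with $\chi([1_B]) \neq 0$. Then $x \mathrel{R} y \iff A_x \otimes B \sqsubseteq_1 A_y \otimes B$.
\item Suppose that $B$ is AF and $K_0(B)$ is a free module over a subring $\Lambda$ of $\ZZ_{(p)}$. Then $x \mathrel{R} y \iff A_x \otimes B \sqsubseteq_1 A_y \otimes B \iff A_x \otimes B \sqsubseteq A_y \otimes B$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $x \mathrel{R} y$, tensor the embedding from Theorem~\ref{thm:complete} with the identity of $B$.

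Conversely, an embedding of $A_x \otimes B$ into $A_y \otimes B$ restricts to $A_x \otimes 1$, and so induces a homomorphism $h \colon G_x \to G_y \otimes K_0(B)$. The group $G_y \otimes \ZZ_{(p)}$ is identified with the subgroup $\ZZ_{(p)} G_y$ of $L \cap E^y$.

In case (1), we have $h(u) = u \otimes [1_B]$, and Lemma~\ref{lem:padic} applies to $(\mathrm{id} \otimes \chi) \circ h$. In case (2), $h(u) \neq 0$ by Fact~\ref{fact:elliott}(3), and $G_y \otimes K_0(B)$ is a direct sum of copies of $G_y \otimes \Lambda$. Compose $h$ with the projection onto a summand in which $h(u)$ is nonzero, and apply Lemma~\ref{lem:padic} again.
\end{proof}

\begin{corollary}\label{cor:kirchberg}
Unital embeddability is complete on the unital Kirchberg algebras which satisfy the UCT.
\end{corollary}

\begin{proof}
The algebras $A_x \otimes \cO_\infty$ belong to this class, and $K_0(\cO_\infty) = \ZZ$ with $[1] = 1$.
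\end{proof}

\begin{remark}
Some condition on $B$ is needed in Proposition~\ref{prop:tensor}. Indeed, $G_x \otimes \ZZ[1/p] = W^x$ is a free $\ZZ[1/p]$-module of countably infinite rank. It has a basis containing $u$ for which $\tau$ is the $u$-coordinate. So the algebras $A_x \otimes M_{p^\infty}$ are all isomorphic, whatever $R$ and $x$ are.
\end{remark}

\section{Algebras with a prescribed simplex of traces}\label{sec:traces}

Theorem~\ref{thm:dichotomy} is the conjunction of the three propositions in this section. Let $M$ and $\Delta$ be as in its statement.

\begin{proposition}\label{prop:notQ}
If $M \neq \cQ$, then $\sqsubseteq$ and $\sqsubseteq_1$ are complete on $\cA(M,\Delta)$.
\end{proposition}

\begin{proof}
Choose a prime $p$ which is not invertible in $\Lambda = K_0(M)$, so that $\Lambda \subseteq \ZZ_{(p)}$. The space $\Aff(\Delta)$ is separable and its nonempty open subsets are uncountable. So it has a countable dense subset which contains $1$ and is linearly independent over $\QQ$. The group generated by this set is free. With the strict ordering, it is the $K_0$-group of a simple unital AF algebra $B_0$ with trace simplex $\Delta$.

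Let $B = B_0 \otimes M$. Then $K_0(B)$ is a free $\Lambda$-module, so Proposition~\ref{prop:tensor}(2) applies. Each $A_x \otimes B$ is simple, unital, AF and $M$-stable. Its trace simplex is $\Delta$, because $A_x$ and $M$ have unique traces.
\end{proof}

When $M = \cQ$, the group $K_0$ is divisible and $p$-adic scalars are of no use. We use real scalars instead. The positivity of a homomorphism then provides the continuity that was automatic in Lemma~\ref{lem:padic}.

\begin{proposition}\label{prop:real}
If $\Delta$ is infinite dimensional, then $\sqsubseteq$ and $\sqsubseteq_1$ are complete on $\cA(\cQ,\Delta)$.
\end{proposition}

\begin{proof}
Let $(t_n)_{n \geq 1}$ be dense in $\Delta$, and define an inner product on $\Aff(\Delta)$ by
\[
\langle g, g' \rangle = \sum_{n \geq 1} 2^{-n} g(t_n) g'(t_n).
\]
The symbol $\| \cdot \|$ still denotes the supremum norm. The space $\Aff(\Delta)$ is separable and infinite dimensional. So the Gram--Schmidt process gives an orthonormal sequence $e_0 = 1, e_1, e_2, \dotsc$ whose real span is $\|\cdot\|$-dense. Note that
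\begin{equation}\label{eq:dominated}
|\langle g, e_k \rangle| \leq \| e_k \| \, \langle g, 1 \rangle \qquad \text{whenever } g \geq 0 .
\end{equation}
Recursively choose real numbers $\varepsilon_k > 0$ such that
\begin{equation}\label{eq:decay}
\varepsilon_l \| e_l \| \leq 2^{-k-1} \varepsilon_k / \| e_k \| \qquad \text{for } 1 \leq k < l .
\end{equation}
Each path has finitely many initial segments. Hence there is a bijection $\# \colon P \to \omega \setminus \{0\}$ such that $\# q < \# q'$ whenever $q$ is a proper initial segment of $q'$.

Take $\FF = \RR$ in Section~\ref{sec:labels}. Identify $u$ with $e_0 = 1$ and each $q \in P$ with $\varepsilon_{\# q} e_{\# q}$. This makes $V_\RR$ a subspace of $\Aff(\Delta)$, and $V$ is dense in $\Aff(\Delta)$. Give each $E^x$ the strict ordering and the order unit $u$. By Fact~\ref{fact:strict}, $E^x$ is a divisible simple dimension group with state space $\Delta$. As in Lemma~\ref{lem:A}, we obtain a Borel family $(C_x)$ in $\cA(\cQ,\Delta)$ with $K_0(C_x) \cong E^x$.

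\begin{claim}
If $x \mathrel{R} y$, then $C_x \sqsubseteq_1 C_y$.
\end{claim}

\begin{proof}[Proof of the Claim]
Let $\varphi$ be as in Lemma~\ref{lem:witness}. Let $\Phi \colon V_\RR \to V_\RR$ be the $\RR$-linear map which fixes $u$, agrees with $\varphi$ on $P^x$, and vanishes on $P \setminus P^x$. Then $\Phi(E^x) \subseteq E^y$. For $g \in V_\RR$ we have the finite sum
\[
\Phi(g) = \langle g, 1 \rangle u + \sum_{q \in P^x} \frac{\langle g, e_{\# q} \rangle}{\varepsilon_{\# q}} \, \varphi(q).
\]
Suppose that $g$ is strictly positive. Since $\# q < \# \varphi(q)$, the inequalities \eqref{eq:dominated} and~\eqref{eq:decay} show that the term indexed by $q$ has norm at most $2^{-\# q - 1} \langle g,1 \rangle$. Thus $\Phi(g) \geq \frac12 \langle g,1 \rangle > 0$ everywhere on $\Delta$. So $\Phi \rest E^x$ is positive, and Fact~\ref{fact:elliott}(2) gives a unital embedding.
\end{proof}

\begin{claim}
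If $C_x \sqsubseteq C_y$, then $x \mathrel{R} y$.
\end{claim}

\begin{proof}[Proof of the Claim]
An embedding induces a positive homomorphism $h \colon E^x \to E^y$ with $h(u) \neq 0$, and $h$ is necessarily $\QQ$-linear. If $g \in E^x$ and $t > \| g \|$ is rational, then $tu \pm g > 0$, and hence $t h(u) \pm h(g) \geq 0$. Therefore $\| h(g) \| \leq \| h(u) \| \, \| g \|$, and $h$ is continuous.

Let $v \in S^x_j$. Approximating $\theta_j$ by rationals gives $\theta_j h(v) = h(\theta_j v) \in E^y$. By Lemma~\ref{lem:scalars}, $h \rest V^x$ is a morphism from $x$ to $y$. So $x \mathrel{R} y$ by Lemma~\ref{lem:morphism}(1).
\end{proof}

The two claims prove the proposition.
\end{proof}

\begin{proposition}\label{prop:borel}
If $\Delta$ is finite dimensional, then $\sqsubseteq$ and $\sqsubseteq_1$ are Borel on $\cA(\cQ,\Delta)$.
\end{proposition}

\begin{proof}
Let $A, B \in \cA(\cQ,\Delta)$, with $\bK(A) = (G,G^+,u)$ and $\bK(B) = (H,H^+,v)$. Both $G$ and $H$ are simple ordered $\QQ$-vector spaces. By Fact~\ref{fact:elliott}, $A \sqsubseteq B$ if and only if there is a positive homomorphism $f \colon G \to H$ with $0 < f(u) \leq v$. For $\sqsubseteq_1$ the condition is $f(u) = v$.

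Fix $w > 0$ in $H$. Consider the seminorm $\| g \|_u = \inf \{ t \in \QQ \mid tu \pm g > 0 \}$ on $G$, and the analogous seminorm $\| \cdot \|_w$ on $H$. We claim that there is a positive homomorphism $f$ with $f(u) = w$ if and only if there are $k \geq 1$, $g_1, \dotsc, g_k \in G$ and $h_1, \dotsc, h_k \in H$, with $g_1 = u$ and $h_1 = w$, such that:
\begin{enumerate}[(a)]
\item the $\QQ$-span of $g_1, \dotsc, g_k$ is $\| \cdot \|_u$-dense in $G$;
\item for every $g \in G$ there is $h \in H$ such that, for all $a, a_1, \dotsc, a_k \in \QQ$,
\[
ag + \sum_i a_i g_i > 0 \implies ah + \sum_i a_i h_i > 0 .
\]
\end{enumerate}
All the quantifiers here range over countable sets, and so does $w$. By Fact~\ref{fact:borel}(2), the claim therefore implies the proposition.

Suppose that $f$ is given. The number $\| g \|_u$ is the maximum of $|s(g)|$ over the extreme states $s$ (see~\cite[Chapter 7]{goo}), and there are finitely many of these. So $G$ maps linearly and isometrically into a finite dimensional real normed space, and we can choose $g_1 = u, g_2, \dotsc, g_k$ satisfying (a). Since $G$ is simple and $f(u) > 0$, we have $f(g) > 0$ whenever $g > 0$. Hence (b) holds with $h_i = f(g_i)$ and $h = f(g)$.

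Conversely, assume (a) and (b). Since $g_1 = u$ and $h_1 = w$, any pair $g,h$ as in (b) satisfies
\begin{equation}\label{eq:contraction}
\Bigl\| ah + \sum_i a_i h_i \Bigr\|_w \leq \Bigl\| ag + \sum_i a_i g_i \Bigr\|_u
\end{equation}
for all rational $a, a_1, \dotsc, a_k$. Let $N = \{ z \in H \mid \| z \|_w = 0 \}$. Taking $a = 0$, we see that $\sum_i a_i g_i \mapsto \sum_i a_i h_i + N$ is a well-defined linear contraction. By (a), it extends to a linear contraction $F$ from $G$ into the completion of $H/N$. By~\eqref{eq:contraction} with $a = 1$, we have $F(g) = h + N$ for $g,h$ as in (b). So $F$ takes values in $H/N$.

Choose a $\QQ$-linear section $\sigma \colon H/N \to H$ with $\sigma(w+N) = w$, and let $f = \sigma \circ F$. Then $f(u) = w$. If $g > 0$, then the corresponding $h$ satisfies $h > 0$, so $h \geq tw$ for some rational $t > 0$. As $f(g) - h \in N$, it follows that $f(g) \geq tw/2 > 0$. Thus $f$ is positive.
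\end{proof}

\section{The main result: embeddability is strongly invariantly universal}\label{sec:main}

We return to the groups $\bG_x$ and the algebras $A_x$ of Section~\ref{sec:complete}. The labels determine $x$ and leave no room for automorphisms.

\begin{lemma}\label{lem:rigid}
If $h \colon G_x \to G_y$ is an isomorphism of groups, then $x = y$ and $h = \pm \mathrm{id}$. In particular, the only isomorphisms between the structures $\bG_x$ are the identity maps.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:padic}, $h$ and $h^{-1}$ extend to $\QQ_p$-linear maps, which are inverse to each other and restrict to morphisms between $x$ and $y$. By Lemma~\ref{lem:morphism}(2), $x = y$ and $h$ is multiplication by a rational number $\lambda$. Since $G_x \cap \QQ u = \ZZ[1/p] u \cap \ZZ_p u = \ZZ u$, both $\lambda$ and $\lambda^{-1}$ are integers.
\end{proof}

Taking $p = 2$ in the next theorem gives Theorem~\ref{thm:intro}.

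\begin{theorem}\label{thm:main}
Let $p$ be a prime, and let $R$ be an analytic quasi-order on a standard Borel space $X$. There is a Borel class $\cC$, closed under isomorphism, with the following properties.
\begin{enumerate}[(1)]
\item Every member of $\cC$ is a simple unital AF algebra which has a unique trace and embeds unitally into $M_{p^\infty}$.
\item The relations $\sqsubseteq$ and $\sqsubseteq_1$ coincide on $\cC$, and they are classwise Borel isomorphic to $R$.
\item The same pair of maps shows that isomorphism on $\cC$ is classwise Borel isomorphic to equality on $X$.
\end{enumerate}
\end{theorem}

\begin{proof}
As in Section~\ref{sec:analytic}, view $X$ as a Borel subset of $\pre{\omega}{2}$ and extend $R$ by the diagonal. Let
\[
\cC = \{ \gamma \in \Gamma \mid C^*(\gamma) \cong A_x \text{ for some } x \in X \}.
\]
This class is closed under isomorphism, and (1) holds by Lemma~\ref{lem:A}. By Lemma~\ref{lem:rigid}, each $\gamma \in \cC$ determines a unique $g(\gamma) \in X$ with $C^*(\gamma) \cong A_{g(\gamma)}$.

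\begin{claim}
The class $\cC$ and the map $g$ are Borel.
\end{claim}

\begin{proof}[Proof of the Claim]
We use the Lusin--Souslin theorem, as in~\cite{frimot,cammarmot}. Regard $\bG_x$ as a point of $\Mod$, as in the proof of Lemma~\ref{lem:A}. The map
\[
\Sym(\omega) \times X \to \Mod \colon (\pi, x) \mapsto \pi \cdot \bG_x
\]
is Borel. It is also injective. Indeed, if $\pi \cdot \bG_x = \pi' \cdot \bG_y$, then $(\pi')^{-1}\pi$ is an isomorphism from $\bG_x$ to $\bG_y$, so $x = y$ and $\pi = \pi'$ by Lemma~\ref{lem:rigid}. Hence its range $Z$ is Borel and its inverse is a Borel map on $Z$; see~\cite[Corollary 15.2]{kechris}.

Let $k \colon \Gamma_{\mathrm{AF}} \to \Mod$ be the Borel map of Fact~\ref{fact:borel}(2). By Fact~\ref{fact:elliott}(1), $\cC = k^{-1}(Z)$. Moreover, $g(\gamma)$ is the second coordinate of the preimage of $k(\gamma)$.
\end{proof}

Let $f \colon X \to \cC$ send $x$ to the code of $A_x$. Then $g(f(x)) = x$ for all $x \in X$, and $f(g(\gamma))$ codes an algebra isomorphic to $C^*(\gamma)$ for all $\gamma \in \cC$. This gives (3). By Theorem~\ref{thm:complete}, $f$ reduces $R$ to both $\sqsubseteq$ and $\sqsubseteq_1$. Hence $g$ reduces both of these relations on $\cC$ to $R$, and (2) follows.
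\end{proof}

If we forget the order, the same construction strengthens the completeness theorem of Calderoni and Thomas~\cite{caltho}.

\begin{corollary}
Every analytic quasi-order is classwise Borel isomorphic to embeddability on a Borel, isomorphism-closed class of countable torsion-free abelian groups.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:padic} and the proof of Theorem~\ref{thm:complete}, $G_x$ embeds into $G_y$ if and only if $x \mathrel{R} y$. By Lemma~\ref{lem:rigid}, the Borel map $(\pi,x) \mapsto \pi \cdot G_x$ is two-to-one, and its value determines $x$. By the Lusin--Novikov theorem~\cite[Theorem 18.10]{kechris}, its range is Borel and it has a Borel right inverse. Conclude as in Theorem~\ref{thm:main}.
\end{proof}

\section{Open problems}\label{sec:questions}

We end with some questions, first on completeness and then on invariant universality.

\subsection{Completeness}

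All the algebras constructed above are simple and infinite dimensional, so none of them is of type~I.

\begin{question}
Is embeddability complete on the AF algebras of type I?
\end{question}

The results of~\cite{mot} concern structures of weakly compact size $\kappa$. Our argument does not extend to that setting as it stands. There are only continuum many scalars available for the labels, and Fact~\ref{fact:elliott} requires separability.

\begin{question}
Let $\kappa$ be weakly compact. Is embeddability between simple AF algebras of density $\kappa$ complete for the analytic quasi-orders on $\pre{\kappa}{2}$?
\end{question}

\subsection{Invariant universality}

Theorem~\ref{thm:main} depends on the rigidity of $\bG_x$, which we have not established for the families of Section~\ref{sec:traces}.

\begin{question}
Is embeddability strongly invariantly universal on $\cA(M,\Delta)$ whenever it is complete there?
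\end{question}

\begin{thebibliography}{99}

\bibitem{bra} O.~Bratteli, \emph{Inductive limits of finite dimensional C*-algebras}, Trans. Amer. Math. Soc. \textbf{171} (1972), 195--234.

\bibitem{caltho} F.~Calderoni and S.~Thomas, \emph{The bi-embeddability relation for countable abelian groups}, Trans. Amer. Math. Soc. \textbf{371} (2019), 2237--2254.

\bibitem{camgao} R.~Camerlo and S.~Gao, \emph{The completeness of the isomorphism relation for countable Boolean algebras}, Trans. Amer. Math. Soc. \textbf{353} (2001), 491--518.

\bibitem{cammarmot} R.~Camerlo, A.~Marcone and L.~Motto Ros, \emph{Invariantly universal analytic quasi-orders}, Trans. Amer. Math. Soc. \textbf{365} (2013), 1901--1931.

\bibitem{cor} A.~L.~S. Corner, \emph{Every countable reduced torsion-free ring is an endomorphism ring}, Proc. London Math. Soc. (3) \textbf{13} (1963), 687--710.

\bibitem{ehs} E.~G. Effros, D.~E. Handelman and C.-L. Shen, \emph{Dimension groups and their affine representations}, Amer. J. Math. \textbf{102} (1980), 385--407.

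\bibitem{ell} G.~A. Elliott, \emph{On the classification of inductive limits of sequences of semisimple finite-dimensional algebras}, J. Algebra \textbf{38} (1976), 29--44.

\bibitem{efprtt} G.~A. Elliott, I.~Farah, V.~I. Paulsen, C.~Rosendal, A.~S. Toms and A.~T\"ornquist, \emph{The isomorphism relation for separable C*-algebras}, Math. Res. Lett. \textbf{20} (2013), 1071--1080.

\bibitem{ftt2} I.~Farah, A.~S. Toms and A.~T\"ornquist, \emph{The descriptive set theory of C*-algebra invariants}, Int. Math. Res. Not. IMRN (2013), no.~22, 5196--5226.

\bibitem{ftt} I.~Farah, A.~S. Toms and A.~T\"ornquist, \emph{Turbulence, orbit equivalence, and the classification of nuclear C*-algebras}, J. Reine Angew. Math. \textbf{688} (2014), 101--146.

\bibitem{flr} V.~Ferenczi, A.~Louveau and C.~Rosendal, \emph{The complexity of classifying separable Banach spaces up to isomorphism}, J. Lond. Math. Soc. (2) \textbf{79} (2009), 323--345.

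\bibitem{frimot} S.-D. Friedman and L.~Motto Ros, \emph{Analytic equivalence relations and bi-embeddability}, J. Symbolic Logic \textbf{76} (2011), 243--266.

\bibitem{goo} K.~R. Goodearl, \emph{Partially ordered abelian groups with interpolation}, Math. Surveys Monogr. 20, Amer. Math. Soc., 1986.

\bibitem{kechris} A.~S. Kechris, \emph{Classical descriptive set theory}, Grad. Texts in Math. 156, Springer, 1995.

\bibitem{louros} A.~Louveau and C.~Rosendal, \emph{Complete analytic equivalence relations}, Trans. Amer. Math. Soc. \textbf{357} (2005), 4839--4866.

\bibitem{mot} L.~Motto Ros, \emph{The descriptive set-theoretical complexity of the embeddability relation on models of large size}, Ann. Pure Appl. Logic \textbf{164} (2013), 1454--1492.

\bibitem{prz} A.~J. Prze\'zdziecki, \emph{An almost full embedding of the category of graphs into the category of abelian groups}, Adv. Math. \textbf{257} (2014), 527--545.

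\bibitem{ror} M.~R{\o}rdam, \emph{Classification of nuclear, simple C*-algebras}, in Encyclopaedia Math. Sci. 126, Springer, 2002, 1--145.

\bibitem{sab} M.~Sabok, \emph{Completeness of the isomorphism problem for separable C*-algebras}, Invent. Math. \textbf{204} (2016), 833--868.

\end{thebibliography}

\end{document}
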